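\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}
\title{Superstable groups acting on trees and on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible actions of superstable groups on trees. We prove that a superstable group acting irreducibly on a real tree has a definable quotient isomorphic to $\PGL_2(K)$, where $K$ is an algebraically closed field, and that its minimal subtree is the Bruhat--Tits tree of a valuation of $K$. No assumption is made on the rank or on the stabilizers. It follows that a superstable group has no irreducible action on a simplicial tree. In particular, if a nontrivial amalgam $G_1*_AG_2$ is superstable, then $A$ has index $2$ in both factors. This settles a question left open by Ould Houcine and by Jaligot. We also show that a connected superstable group acts on a simplicial tree only without hyperbolic elements.

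The identification of $\PGL_2(K)$ holds more generally for actions of general type on Gromov hyperbolic spaces, where the translation lengths come from an absolute value of $K$.
\end{abstract}
\maketitle

\section{Introduction}

Which superstable groups act on trees? Free groups are stable \cite{Sel}, so stability alone permits very rich actions. On the other hand, Poizat \cite{Poi83} proved that the infinite dihedral group is the only superstable nontrivial free product. The question is tied to the Cherlin--Zil$'$ber conjecture, whose superstable version predicts that an infinite simple superstable group is algebraic over an algebraically closed field. Groups acting on trees have been proposed as a place to look for counterexamples, and especially for \emph{bad} groups.

An action on a simplicial or real tree is \emph{trivial} if no element is hyperbolic. It is \emph{irreducible} if there are two hyperbolic elements whose axes have no common end. Ould Houcine proved that $\omega$-stable groups have only trivial actions on simplicial trees \cite[Theorem 1.1]{OH}. He also proved that a superstable group acting irreducibly on a simplicial or real tree interprets a simple group which acts nontrivially on a tree of the same kind \cite[Theorem 1.3]{OH}. We identify this simple group and the action, and we show that the simple group is a quotient of the given one.

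\begin{thm}\label{thm-real}
Let $G$ be a superstable group acting irreducibly on a real tree $T$. Then there are a definable normal subgroup $N$ of $G$, an algebraically closed field $K$ and a nontrivial valuation $v:K^*\to\mathbb R$ such that $G/N\cong\PGL_2(K)$, and the minimal invariant subtree of $T$ is $G$-equivariantly isometric to the Bruhat--Tits tree of $(K,v)$.
\end{thm}

Every such pair $(K,v)$ occurs, since $\PGL_2(K)=\mathrm{PSL}_2(K)$ has finite Morley rank. Thus the superstable Cherlin--Zil$'$ber conjecture is true for simple groups having a nontrivial action on a real tree. For simplicial trees we obtain the following.

\begin{thm}\label{thm-simplicial}
A superstable group has no irreducible action on a simplicial tree. If it is connected, then all its actions on simplicial trees are trivial.
\end{thm}

An $\omega$-stable group has a connected definable subgroup of finite index, so this contains \cite[Theorem 1.1]{OH}. It also shows that no group satisfies the hypotheses of \cite[Corollaries 1.4 and 1.5]{OH}.

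\begin{cor}\label{cor-split}
Let $G$ be a superstable group. If $G=G_1*_AG_2$ with $A\neq G_1$ and $A\ne G_2$, then $A$ has index $2$ in $G_1$ and in $G_2$. If $G$ is an HNN-extension, then this extension is ascending.
\end{cor}

The existence of a superstable amalgam with an index at least $3$ was left open in \cite{OH}, and Jaligot raised the question again in \cite[Section 1]{Jal}. It had been excluded when $A$ is finite or malnormal in a factor, and under further conditions which bound the number of roots of an element; see \cite{Jal}. Poizat's method is also used in \cite[Appendix A]{HS}, for groups commensurable with a group having unique roots. Related results on positive theories \cite{CGN,AF} need a small cancellation or acylindricity hypothesis. For groups already given as subgroups of $\mathrm{PSL}_2$, superstability was analysed by Mustafin and Poizat \cite{MP}.

The description of minimal groups of finite rank in \cite[Theorem 1.7]{OH} has two alternatives, the second being a simple section which resembles a bad group. That alternative never occurs. For simplicial trees this follows from Theorem \ref{thm-simplicial}, and for real trees we have the next corollary.

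\begin{cor}\label{cor-minimal}
Let $G$ be a superstable group of finite Lascar rank. Suppose that every definable subgroup of smaller rank which acts nontrivially on a real tree is nilpotent-by-finite. Then no simple definable section of $G$ acts nontrivially on a real tree.
\end{cor}

Our argument uses only the large scale geometry of trees. An isometric action on a Gromov hyperbolic space is of \emph{general type} if there are two hyperbolic (that is, loxodromic) elements with no common fixed point in the boundary. For trees this means irreducible. We write $\ell(g)$ for the stable translation length of $g$.

\begin{thm}\label{thm-hyp}
Let $G$ be a superstable group with an action of general type on a Gromov hyperbolic space. Then $G$ has a definable normal subgroup $N$ with bounded orbits such that $G/N\cong\PGL_2(K)$ for an algebraically closed field $K$. Moreover, there are a nontrivial absolute value $\|\cdot\|$ on $K$ and a real number $c>0$ such that
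$$\ell(g)=c\,\bigl|\log\|\lambda/\mu\|\,\bigr|\qquad\text{for all }g\in G,$$
where $\lambda,\mu$ are the eigenvalues of a matrix representing $gN$.
\end{thm}

The action is not assumed to be definable in any sense. What links it to the model theory is that, in a simple superstable group, a definable set which moves a base point by a bounded amount has negligible rank. Since an element $x$ is bounded in terms of the translation lengths of $x$, $xg_1$ and $xg_2$, for suitable fixed $g_1$ and $g_2$, this leads to the rank of the group being three times that of the centralizer of a hyperbolic element. We then find that the group is either sharply $3$-transitive or partitioned by these centralizers. To exclude a partition we adapt two arguments from finite Morley rank. One is the projective geometry of involutions, which goes back to Nesin \cite{Nes} and which we use in the three-dimensional form of Deloro and Wiscons \cite{DW}. The other is Fr\'econ's construction of a plane from a commutator \cite{Fre}, as analysed by Poizat and Wagner \cite{PW}.

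Throughout, a superstable group is a group interpretable in a superstable structure, so extra structure is allowed. Definable sets may use parameters and imaginaries. Our general references are \cite{BL,Poi} for stable groups and \cite{Chi} for trees.

Section 2 collects the results we quote. Section 3 contains three geometric lemmas, and Section 4 treats bounded definable sets. In Section 5 we study centralizers of hyperbolic elements, and in Section 6 the action on their fixed points. The results above are proved in Section 7, and Section 8 discusses their sharpness.

\section{Background}

We write $x^g=g^{-1}xg$, $[x,y]=x^{-1}x^y$ and $Y^G=\bigcup_{g\in G}Y^g$.

\subsection{Actions on hyperbolic spaces and trees}

Let $X$ be a geodesic metric space, not necessarily proper, whose Gromov products satisfy
\begin{equation}\label{four}
(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta .
\end{equation}
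Let $G$ act on $X$ by isometries and fix $o\in X$. Put
$$|g|=d(o,go),\qquad (g|h)=(go|ho)_o,\qquad \ell(g)=\lim_{k\to\infty}|g^k|/k .$$
The function $\ell$ is invariant under conjugation, and $g$ is \emph{hyperbolic} if $\ell(g)>0$. Two hyperbolic elements are \emph{independent} if they have no common fixed point in the boundary $\partial X$. A subset of $G$ is \emph{bounded} if $|\cdot|$ is bounded on it. Products and inverses of bounded sets are bounded. The stabilizer of $\xi\in\partial X$ is denoted by $G_\xi$. The following facts are standard; see \cite{Gro}, \cite[Section 3]{CCMT} and \cite{DSU}.

\begin{thm}\label{geom}
\begin{enumerate}
\item A hyperbolic element $g$ has exactly two fixed points $g^+,g^-$ in $\partial X$, and $C_G(g)$ fixes both. The powers $g^m$ converge to $g^+$ uniformly outside any neighbourhood of $g^-$ in $X\cup\partial X$.
\item For every $g\in G$ we have $\ell(g)\geq |g|-2(g|g^{-1})-2\delta$.
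\item An unbounded subgroup without hyperbolic elements fixes exactly one point of $\partial X$.
\item Suppose that $G$ is of general type. Then it has no finite orbit in $\partial X$, and each normal subgroup is bounded or of general type. There are independent hyperbolic elements $g_1,g_2$ such that $g_1$ is a commutator.
\item Let $E=G_\xi\cap G_\eta$, where $\xi\neq\eta$. There are a map $\gamma:\mathbb R\to X$ going from $\eta$ to $\xi$, isometric up to an additive constant, and a homogeneous quasimorphism $\rho:E\to\mathbb R$, such that $\ell=|\rho|$ on $E$ and $d(go,\gamma(\rho(g)))$ is bounded for $g\in E$. In particular, the non-hyperbolic elements of $E$ form a bounded set, and so do the commutators of elements of $E$.\qed
\end{enumerate}
\end{thm}

\begin{lem}\label{quotient}
If $N$ is a bounded normal subgroup of $G$, then $G/N$ acts on a hyperbolic space in such a way that $|gN|-|g|$ is bounded. We have $\ell(gN)=\ell(g)$, and a subgroup of general type has an image of general type.
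\end{lem}

\begin{proof}
The Hausdorff distance between $gNo$ and $hNo$ is an invariant pseudometric on $G/N$. It differs from $d(go,ho)$ by a bounded amount, so it satisfies \eqref{four} for some $\delta$. The associated metric space embeds equivariantly in its injective hull, which is geodesic and hyperbolic \cite[Proposition 1.3]{Lan}. For the last assertion, note that hyperbolic elements $a,b$ are independent if and only if $(a^i|b^j)$ is bounded for $i,j\in\mathbb Z$.
\end{proof}

We use the following facts about trees \cite{Chi,CM}. A nontrivial action on a real tree which is not irreducible gives a homomorphism to $\mathrm{Isom}(\mathbb R)$ with infinite image. For a simplicial tree, this image is $\mathbb Z$ or the infinite dihedral group $D_\infty$. An irreducible action has a unique minimal invariant subtree, which is determined by $\ell$ up to equivariant isometry \cite[Theorem 3.7]{CM}. If $v$ is a nontrivial real valuation of an algebraically closed field $K$, then $\PGL_2(K)$ acts minimally and irreducibly on a real tree, its \emph{Bruhat--Tits tree}, with $\ell(g)=|v(\lambda/\mu)|$.

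\subsection{Superstable groups}

Let $G$ be an infinite superstable group, in a big model. Write its Lascar rank as $U(G)=\omega^\alpha n+\beta$, with $1\leq n<\omega$ and $\beta<\omega^\alpha$. Let $a$ be a finite tuple from $G$ or from definable quotients of $G$. If $U(a/A)=\omega^\alpha m+\beta'$ with $\beta'<\omega^\alpha$, we put $\dim(a/A)=m$. We use the same notation for global types. Lascar's inequalities
$$U(a/Ab)+U(b/A)\leq U(a,b/A)\leq U(a/Ab)\oplus U(b/A)$$
give $\dim(a,b/A)=\dim(a/Ab)+\dim(b/A)$. For an $A$-definable set $Y$, let $\dim Y$ be the maximum of $\dim(a/A)$ for $a\in Y$. It does not depend on $A$. For definable subgroups $H$ and $L$ we get
$$\dim a^H=\dim H-\dim C_H(a),\qquad \dim HL=\dim H+\dim L-\dim(H\cap L).$$
When the rank is finite, $\dim$ is just $U$.

A definable set is \emph{generic} if finitely many of its translates cover $G$. The generic types are those of rank $U(G)$. A global type invariant under all left translations, or under all right translations, is generic. If $G$ is connected, it has a unique generic type; two generic definable sets then have a generic intersection, and their product is $G$. By stability, chains of centralizers are finite. Hence the centralizer of any subset is the centralizer of a finite part of it.

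A definable subgroup is \emph{$\alpha$-connected} if it is connected and has rank $\omega^\alpha m$ for some integer $m\geq1$.

\begin{thm}[Berline--Lascar {\cite[Chapters IV--VI]{BL}}]\label{BL}
With the notation above:
\begin{enumerate}
\item $G$ has a definable normal subgroup $N$ with $U(N)=\omega^\alpha n$ and $U(G/N)=\beta$.
\item A subgroup generated by definable $\alpha$-connected subgroups is definable.
\item A definable subgroup of positive dimension contains a definable abelian subgroup of positive dimension.
\item Simplicity of infinite superstable groups is preserved by elementary extensions.\qed
\end{enumerate}
\end{thm}

By (1), a definable subgroup of dimension $m\geq 1$ with no proper definable subgroup of dimension $m$ is $\alpha$-connected. Also, if $G$ is simple, then it is connected and $\beta=0$, so that ``generic'' means ``of dimension $n$''.

The next lemma is a usual generosity computation; compare \cite{CJ}.

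\begin{lem}\label{generous}
Suppose that $\beta=0$. Let $Y\subseteq G$ be $A$-definable and let $y\in Y$. If the set $D=\{k\in G\mid y^k\in Y\}$ has dimension at most $\dim(y/A)$, then some conjugate of $y$ is generic over $A$.
\end{lem}

\begin{proof}
Let $g$ be generic over $Ay$. The set $\{g'\mid y^g\in Y^{g'}\}=D^{-1}g$ contains $g$ and is definable over $A$ and $y^g$. So $\dim(y,g/A,y^g)\leq\dim(y/A)$. As $\dim(y,g/A)=\dim(y/A)+n$, we get $\dim(y^g/A)=n$.
\end{proof}

\begin{thm}[Baudisch \cite{Bau}]\label{baudisch}
A superstable group $G$ has a series of definable subgroups $1=H_0\lhd H_1\lhd\dots\lhd H_m=G$ in which each factor is finite, abelian or simple.\qed
\end{thm}

\begin{thm}[Cherlin, Shelah \cite{Che,CS}]\label{fields}
An infinite superstable division ring is an algebraically closed field.\qed
\end{thm}

We also need one result on abstract permutation groups.

\begin{thm}[Tits \cite{Tit}]\label{tits}
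A sharply $3$-transitive group whose two-point stabilizers are abelian is $\PGL_2(K)$ acting on the projective line, for some field $K$.\qed
\end{thm}

\section{Bounded sets and translation lengths}

In this section $G$ is any group acting on a hyperbolic space $X$.

\begin{lem}\label{three}
Let $a,b$ be independent hyperbolic elements. For every $r$, the set of all $x\in G$ such that $\ell(x),\ell(xa),\ell(xb)\leq r$ is bounded.
\end{lem}

\begin{proof}
Suppose that it contains a sequence with $|x_k|\to\infty$, and put $y_k=x_k^{-1}o$. By Theorem \ref{geom}(2), both $(x_k|x_k^{-1})$ and $(x_ka|a^{-1}x_k^{-1})$ tend to infinity. Since $d(x_ko,x_kao)=|a|$, it follows from \eqref{four} that $(y_k|a^{-1}y_k)_o\to\infty$. The relation $(y_k|z_k)_o\to\infty$ between sequences is transitive and $G$-invariant. Hence
\begin{equation}\label{asym}
(y_k|a^{-m}y_k)_o\to\infty\quad\text{as }k\to\infty,\quad\text{for each }m\geq1.
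\end{equation}
If no subsequence of $(y_k)$ converges to $a^+$, then $a^{-m}y_k\to a^-$ as $m\to\infty$, uniformly in $k$, and \eqref{asym} gives $y_k\to a^-$. In either case a subsequence converges to a fixed point of $a$. By the same argument, a further subsequence converges to a fixed point of $b$. This contradicts independence.
\end{proof}

\begin{lem}\label{horo}
Let $\xi\in\partial X$ and $a\in G$ with $a\xi\neq\xi$. For every $r$, the set of all non-hyperbolic $u\in G_\xi$ such that $\ell(au)\leq r$ is bounded.
\end{lem}

\begin{proof}
Let $u_k\in G_\xi$ be non-hyperbolic, with $|u_k|\to\infty$. The sum
$$(u_ko|\xi)_o+(u_k^{-1}o|\xi)_o=(u_ko|\xi)_o+(o|\xi)_{u_ko}$$
differs from $|u_k|$ by a bounded amount, so the larger of its two terms tends to infinity. Also $(u_k|u_k^{-1})\to\infty$ by Theorem \ref{geom}(2). Therefore $u_ko$ and $u_k^{-1}o$ both converge to $\xi$. Then $au_ko\to a\xi$ and $(au_k)^{-1}o\to\xi$, so $(au_k|(au_k)^{-1})$ is bounded. By Theorem \ref{geom}(2) again, $\ell(au_k)\to\infty$.
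\end{proof}

\begin{lem}\label{triple}
Let $E_1,E_2$ be the pointwise stabilizers of two disjoint pairs of points of $\partial X$. There is $c>0$ such that, for all $e,e'\in E_1$ and all $f\in E_2$ with $|f|\geq c$,
$$|efe'|\geq |e|+|f|+|e'|-c.$$
\end{lem}

\begin{proof}
By Theorem \ref{geom}(5), the orbits $E_1o$ and $E_2o$ stay near two quasi-geodesics with no common endpoint. So there is $C$ with $(e|f)\leq C$ for all $e\in E_1$, $f\in E_2$. Take $c>4C+2\delta$. If $|f|\geq c$, then
$$(f|fe')=|f|-(f^{-1}|e')>C+\delta .$$
Since $(e^{-1}|f)\leq C$, inequality \eqref{four} forces $(e^{-1}|fe')\leq C+\delta$. Hence
\[|efe'|\geq|e|+|fe'|-2C-2\delta\geq|e|+|f|+|e'|-4C-2\delta.\qedhere\]
\end{proof}

\section{Bounded definable sets}

\emph{In Sections 4, 5 and 6, $G$ is a simple superstable group with an action of general type.} We write $U(G)=\omega^\alpha n$. We add constants for the parameters defining $G$ and for elements $g_1,g_2$ as in Theorem \ref{geom}(4).

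We need a saturated copy of $G$ which remembers the action. Expand the ambient superstable structure by the ordered field $\mathbb R$, the set $\partial X$, the functions $|\cdot|$ and $\ell$, and the action of $G$ on $\partial X$. Pass to a big elementary extension \cite[Chapter 10]{Hod}. Its reduct to the original language is a big model of the superstable theory. We keep the names $G$ and $\partial X$ in the extension, and $G$ is still simple by Theorem \ref{BL}(4).

The words \emph{definable, type, generic} and \emph{dimension} always refer to the superstable reduct, and parameter sets and models are small. An element is \emph{hyperbolic} if $\ell(g)>0$. A set is \emph{bounded} if $|\cdot|$ is bounded on it by an element of the extension ${}^*\mathbb R$ of $\mathbb R$. With these conventions, the following statements are first-order in the expanded language, and so they remain true:
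\begin{itemize}
\item $G$ is unbounded and fixes no point of $\partial X$;
\item the first sentence of Theorem \ref{geom}(1) and the last of Theorem \ref{geom}(5);
\item Theorem \ref{geom}(3), for definable subgroups;
\item Lemmas \ref{three}, \ref{horo} and \ref{triple}, with $r,c\in{}^*\mathbb R$.
\end{itemize}
Apart from the subadditivity of $|\cdot|$ and the invariance of $\ell$, this is all the geometry used in these three sections.

\begin{lem}\label{rigid}
Let $M$ be a model and suppose that $U(a/M)=\omega^\alpha k$. Let $p$ be a global type of $G$, definable over $Ma$, which contains an $M$-definable set of dimension at most $\dim p$. Then $p$ is definable over $M$.
\end{lem}

\begin{proof}
Let $b$ realize $p|Ma$. Then
$$\dim(a/Mb)=\dim(a/M)+\dim(b/Ma)-\dim(b/M)\geq k.$$
So $U(a/Mb)=U(a/M)$, and $a,b$ are independent over $M$. Hence $p$ does not fork over $M$.
\end{proof}

The next proposition is proved by a stabilizer argument in the style of Zil$'$ber's indecomposability theorem.

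\begin{prop}\label{bounded}
Every bounded definable subset of $G$ has dimension $0$.
\end{prop}

\begin{proof}
Let $Y$ be a bounded definable set of the largest possible dimension $m$, and suppose that $m>0$. Passing to a forking extension if necessary, we find a global type $q$ containing $Y$ with $U(q)=\omega^\alpha m$. Let $M$ be a model over which $Y$ and $q$ are defined, and let $S=\{s\in G\mid sq=q\}$. This subgroup is invariant under automorphisms fixing $M$.

Take distinct realizations $a,a'$ of $q|M$, and let $g$ be generic over $Maa'$. Choose a model $M'\supseteq Mg$ independent from $a,a'$ over $M$. Both $a$ and $a'$ realize $q|M'$. The translate $a^gq$ has dimension $m$ and contains the $M'$-definable set $Y^gY$. This set is bounded, so its dimension is at most $m$. By Lemma \ref{rigid}, $a^gq$ is definable over $M'$. An automorphism over $M'$ sending $a$ to $a'$ now gives $a^gq=(a')^gq$, that is, $(a^{-1}a')^g\in S$.

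Let $H$ be the set of all $u\in G$ such that $u^g\in S$ for $g$ generic over $Mu$. It is a normal subgroup, and it contains $a^{-1}a'\neq1$. So $H=G$. Taking $u$ generic over $M$, we see that $S$ contains an element generic over $M$, hence all of them. Thus $S=G$ and $q$ is generic. But then finitely many translates of $Y$ cover $G$, and $G$ is bounded; a contradiction.
\end{proof}

By saturation in the expanded language we get the following.

\begin{cor}\label{large}
Let $g\in G$ with $\dim(g/A)>0$. For every $r\in{}^*\mathbb R$, some realization $g'$ of $\tp(g/A)$ satisfies $|g'|>r$.\qed
\end{cor}

\section{Centralizers of hyperbolic elements}

\begin{defn}
A \emph{torus} is the centralizer of a hyperbolic element of $G$.
\end{defn}

\begin{prop}\label{tori}
Let $h$ be hyperbolic and let $B=C_G(h)$.
\begin{enumerate}
\item $B$ is abelian, $\alpha$-connected, and of dimension $d>0$. It has no proper definable subgroup of dimension $d$.
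\item $B$ is the pointwise stabilizer of $\{h^+,h^-\}$, and $N_G(B)$ is its setwise stabilizer. In particular $[N_G(B):B]\leq2$, and $B$ is the centralizer of each of its hyperbolic elements.
\item Every generic definable set contains a hyperbolic element, and all tori are conjugate.
\end{enumerate}
\end{prop}

\begin{proof}
Put $d=\dim C_G(h)$. If $d=0$, then $h^G$ is generic, and so is $h^G\cap h^Gg_1^{-1}\cap h^Gg_2^{-1}$. But this set is bounded by Lemma \ref{three}. Hence $d>0$.

Let $E$ and $\widehat E$ be the pointwise and setwise stabilizers of $\{h^+,h^-\}$, and let $Z=C_G(E)$. Then $Z$ is definable and $Z\leq C_G(h)\leq E$, so $Z$ is the centre of $E$.

\smallskip\noindent
\emph{Claim 1. The groups $E$ and $\widehat E=N_G(E)$ are definable, and $\dim Z=\dim E=\dim\widehat E=d$.}

\smallskip
Let $H\leq E$ be definable and let $e\in E$. By Theorem \ref{geom}(5), $e^H$ is bounded, so $\dim C_H(e)=\dim H$ by Proposition \ref{bounded}. Since $Z$ is the centralizer of finitely many elements of $E$, repeating this gives $\dim(H\cap Z)=\dim H$. Taking $H=C_G(h)$, we find $\dim Z=d$. So $Z$ is unbounded and, by Theorem \ref{geom}(5), contains a hyperbolic element $z$. Then $E\leq C_G(z)\leq E$, and $E$ is definable. Taking $H=E$ gives $\dim E=d$. The fixed points of $E$ are exactly $h^+$ and $h^-$, so $\widehat E=N_G(E)$. Finally $[\widehat E:E]\leq2$.

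\smallskip\noindent
\emph{Claim 2. Let $Y\subseteq E$ be $A$-definable of dimension $d$. Then $Y$ contains a hyperbolic element which has a conjugate generic over $A$. In particular $Y^G$ is generic.}

\smallskip
Take $y\in Y$ with $\dim(y/A)=d$. By Corollary \ref{large} and Theorem \ref{geom}(5), we may assume that $y$ is hyperbolic. If $y^k\in E$, then $y$ and $y^k$ have the same pair of fixed points, so $k\in\widehat E$. Thus Lemma \ref{generous} applies.

\smallskip
Suppose now that $F$ is a proper definable subgroup of $E$ of dimension $d$ which is normal in $\widehat E$. Both $F$ and $E\setminus F$ have dimension $d$. By Claim 2 for $F$, the set $F^G$ is generic. By Claim 2 for $E\setminus F$, there is then a hyperbolic $y\in E\setminus F$ with $y^k\in F$ for some $k$. But $k\in\widehat E$, so $y\in F$; a contradiction.

Applying this to $Z$, we get $E=Z=B$, and (2) follows. If $F\leq B$ is any definable subgroup of dimension $d$, it has at most two conjugates under $\widehat E$. Their intersection has dimension $d$ and is normal in $\widehat E$, so $F=B$. This proves (1).

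By Claim 2, the generic type over any parameter set has a hyperbolic realization conjugate to an element of $B$. This gives the first part of (3). If $B'$ is another torus, then $(B')^G$ is generic, so a hyperbolic element of $B$ lies in a conjugate of $B'$. By (2), this conjugate equals $B$.
\end{proof}

We keep the letter $d$ for the dimension of the tori, and we call $h^+$ and $h^-$ the \emph{ends} of $C_G(h)$. Theorem \ref{geom}(5) and Proposition \ref{bounded} give:
\begin{equation}\label{small}
\text{a definable subset of a torus with no hyperbolic element has dimension }0.
\end{equation}
In particular two distinct tori meet in dimension $0$. We denote by $\tau(x)$ the conjugacy class of $x$, regarded as an imaginary element.

\begin{lem}\label{classes}
\begin{enumerate}
\item If a definable set $Y\subseteq G_\xi$ has no hyperbolic element, then $\dim Y\leq d$.
\item For every $x\in G$ we have $\dim(\tau(x)/\emptyset)\leq d$.
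\end{enumerate}
\end{lem}

\begin{proof}
First note that (2) holds when $x$ lies in a torus, because $\tau(x)$ then belongs to the $\emptyset$-definable set $\tau(C_G(g_1))$.

(1) We may assume $\dim Y>0$. Choose $a$ with $a\xi\neq\xi$, a set $A\ni a$ over which $Y$ is defined, and $y\in Y$ with $\dim(y/A)=\dim Y$. By Corollary \ref{large} and Lemma \ref{horo}, we may assume that $ay$ is hyperbolic. Thus $\dim(\tau(ay)/A)\leq d$. The set $\{y'\in Y\mid\tau(ay')=\tau(ay)\}$ is bounded by Lemma \ref{horo}, so it has dimension $0$. Hence $\dim(y/A)\leq d$.

(2) Suppose that $x$ lies in no torus. Then $C_G(x)$ has no hyperbolic element, so it is bounded or fixes a point of $\partial X$. In both cases $\dim C_G(x)\leq d$. Hence there is $x'\in x^G$ with $\dim(x'/\tau(x))\geq n-d$. Since $\dim(x'/\emptyset)\leq n$, the result follows.
\end{proof}

\begin{prop}\label{3d}
\begin{enumerate}
\item $n=3d$.
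\item Every centralizer $C_G(x)$ has dimension at least $d$.
\item The set $\Pi=\{x\in G\mid xg_1\in x^G\}$ has dimension at most $2d$.
\item Two tori with no common end generate $G$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{three}, the map
$$x\longmapsto(\tau(x),\tau(xg_1),\tau(xg_2))$$
has bounded fibres, which therefore have dimension $0$. Each coordinate has dimension at most $d$ by Lemma \ref{classes}(2). So $n\leq3d$. On a conjugacy class the first coordinate is constant, and on $\Pi$ the first two coordinates agree. So conjugacy classes and $\Pi$ have dimension at most $2d$.

Let $B_1,B_2$ be tori with no common end, for instance $C_G(g_1)$ and $C_G(g_2)$. Let them be defined over $A$, and let $c$ be given by Lemma \ref{triple}. By Corollary \ref{large}, choose $f\in B_2$ with $\dim(f/A)=d$ and $|f|\geq2c$. Choose $e,e'\in B_1$ with $\dim(e,e'/Af)=2d$, and put $g=efe'$.

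Suppose that $g=e_1f_1e_1'$ with $e_1,e_1'\in B_1$ and $f_1\in B_2$. Then $f_1\in B_1fB_1$, so $|f_1|\geq c$ by Lemma \ref{triple}. The same lemma now gives $|e_1|+|f_1|+|e_1'|\leq|g|+c$. Thus each of $e,f,e'$ lies in a bounded set definable over $Ag$, and $\dim(g/A)=\dim(e,f,e'/A)=3d$.

It follows that $n=3d$, which gives (1) and (2). It also follows that $B_1B_2B_1$ is generic, which gives (4).
\end{proof}

\section{The action on the ends of tori}

We first exclude the configurations which resemble a bad group or $\mathrm{SO}_3(\mathbb R)$. Claim 2 below follows the method of \cite{DW}. Claim 3 and the end of the proof follow that of \cite{Fre,PW}.

\begin{prop}\label{common}
There are two distinct tori with a common end.
\end{prop}

\begin{proof}
Suppose not. By Proposition \ref{3d}(4), any two distinct tori generate $G$. Their intersection is therefore central, hence trivial. So, for every torus $B$,
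\begin{equation}\label{TI}
C_G(u)\leq N_G(B)\ \text{ if }1\neq u\in B,\qquad G_\xi\leq N_G(B)\ \text{ if $\xi$ is an end of }B.
\end{equation}

\smallskip\noindent
\emph{Claim 1. Every element of $G$ lies in a torus.}

\smallskip
Suppose that $z$ does not. Then $C_G(z)$ has no hyperbolic element. By Proposition \ref{3d}(2) and Theorem \ref{BL}(3), it contains a definable abelian subgroup $A$ of positive dimension. The group $A$ is unbounded, so it fixes a unique point $\xi\in\partial X$. It normalizes no torus $B$, for otherwise $A\cap B$ would have index at most $2$ in $A$, contrary to \eqref{small}. By \eqref{TI}, $\xi$ is not an end of a torus, so $G_\xi$ has no hyperbolic element. By Lemma \ref{classes}(1), every definable subset of $G_\xi$ has dimension at most $d$.

Put $V=C_G(A)$ and let $1\neq u\in V$. By \eqref{TI}, $u$ lies in no torus. So $C_G(u)$ has no hyperbolic element, and since it contains $A$, its unique fixed point is $\xi$. In particular $C_G(u)$ is a subgroup of $G_\xi$ of dimension $d$. Two definable subgroups of $G_\xi$ of dimension $d$ meet in dimension $d$, because their product has dimension at most $d$. As $V$ is a finite intersection of groups $C_G(u)$ with $1\neq u\in A$, we get $V\leq G_\xi$ and $\dim V=d$.

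Take $u\in V$ of dimension $d$ over the parameters of $V$. If $u^k\in V$, then $C_G(u)$ and $C_G(u)^k$ both have $\xi$ as their only fixed point, so $k\in G_\xi$. By Lemma \ref{generous}, $V^G$ is generic. It contains no hyperbolic element, which contradicts Proposition \ref{tori}(3). This proves the claim.

\smallskip
For $x\neq1$, let $B_x$ denote the unique torus containing $x$.

\smallskip\noindent
\emph{Claim 2. Every torus $B$ satisfies $N_G(B)=B$.}

\smallskip
Suppose not. As tori are conjugate, $B^\perp=N_G(B)\setminus B$ is a coset of $B$ for every torus $B$. If $w\in B^\perp$, then $w^2\in B\cap B_w=1$. So $B^\perp$ is contained in the set $I$ of involutions. Hence some torus, and so every torus, contains an involution. Moreover $w\in B^\perp$ inverts $B$, because all elements of $Bw$ are involutions.

Let $i\in B$ be an involution and let $w\in B^\perp$. Then $i$ commutes with $w$, so $i\in B_w^\perp$. Thus, for involutions $i$ and $w$,
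\begin{equation}\label{polar}
w\in B_i^\perp\iff i\in B_w^\perp .
\end{equation}
If $i'$ is also an involution of $B$, then $i,i'\in B_w^\perp$, so $ii'\in B\cap B_w=1$. Hence each torus has exactly one involution.

Call the elements of $G$ \emph{points} and the cosets of tori \emph{lines}. Two distinct points lie on a unique line, and left and right translations preserve lines. Distinct involutions $i,j$ invert $ij$, so they normalize $B_{ij}$. They lie in the same coset of $B_{ij}$, and this coset is not $B_{ij}$, which has only one involution. So the line through $i$ and $j$ is $B_{ij}^\perp$. Thus $I$ is a subspace, and its lines are the sets $B_i^\perp$ for $i\in I$. Any two of them meet: if $i\neq j$ and $k$ is the involution of $B_{ij}$, then $k\in B_i^\perp\cap B_j^\perp$ by \eqref{polar}.

Given $x,y\neq1$, choose $k\in B_x^\perp\cap B_y^\perp$. Then $1,x,y\in Ik$. By translation, any three points lie in a subspace in which any two lines meet. So Veblen's axiom holds, and $G$ is a projective space with infinite lines. It contains the plane $I$ and the point $1\notin I$, so its projective dimension is at least $3$. By the Veblen--Young theorem, it is the projective space of a vector space over a division ring $D$. This ring coordinatizes the definable plane $I$, so it is interpretable. By Theorem \ref{fields}, $D$ is an algebraically closed field.

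By the fundamental theorem of projective geometry, left translations are induced by semilinear maps. This gives a homomorphism $G\to\mathrm{Aut}(D)$. Now $G$ contains the four-group $\langle i,w\rangle$, where $w\in B_i^\perp$, whereas finite subgroups of $\mathrm{Aut}(D)$ have order at most $2$ by the Artin--Schreier theorem. Since $G$ is simple, the homomorphism is trivial. So left translation by an involution is induced by a linear map whose square is a scalar. Such a map has an eigenvector, but the translation has no fixed point. This contradiction proves the claim.

\smallskip
By Claim 2, an element which centralizes or inverts $x\neq1$ lies in $B_x$. So $C_G(x)=B_x$. There is no involution in $G$: otherwise there would be involutions $i,j$ in distinct tori, and both would lie in $B_{ij}$. It follows that no nontrivial element is conjugate to its inverse. Squaring is injective on each torus, hence surjective by Proposition \ref{tori}(1). So every element of $G$ has a unique square root.

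\smallskip\noindent
\emph{Claim 3. There are distinct tori $B_1,B_2$ and a non-generic global type $q$ such that $uqu=q$ for all $u\in B_1\cup B_2$.}

\smallskip
The set $\Pi$ of Proposition \ref{3d} is nonempty, since $g_1$ is a commutator. For $x\in\Pi$, the set $Z_x=\{y\mid[x,y]=g_1\}$ is a right coset of the torus $B_x$, different from $B_x$. So every torus meets $Z_x$ in at most one point.

Define a global type $p_x$ as follows. Given parameters $A\ni x$, choose $y$ generic in $Z_x$ over $A$, then $t$ generic in $B_y$ over $Ay$, and put $p_x|A=\tp(tx/A)$. As tori are connected, this is well defined, and every automorphism $\sigma$ of the big model sends $p_x$ to $p_{\sigma(x)}$. In particular $p_x$ is definable over $x$. It has three further properties.
\begin{itemize}
\item It contains $\Pi$, since $[tx,y]=[x,y]=g_1$.
\item $U(p_x)=\omega^\alpha 2d$. Indeed $y$ is the only point of $B_t\cap Z_x$, so $tx$ and $(y,t)$ are interdefinable over $x$, and $U(y,t/A)=\omega^\alpha2d$ by Lascar's inequalities.
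\item It is invariant under $s_x:w\mapsto xw^{-1}x$, since $s_x(tx)=t^{-1}x$.
\end{itemize}

Fix $x\in\Pi$ and a model $M\ni x$, and let $z$ realize $p_x|M$. As $\dim\Pi\leq2d$, Lemma \ref{rigid} shows that $p_z$ is definable over $M$. So $p_z$ is one and the same type $p$ for all realizations $z$ of $p_x|M$. This type $p$ is invariant under all the corresponding maps $s_z$.

Put $q=px^{-1}$. It has dimension $2d<n$. Choose distinct $y_1,y_2\in Z_x$, each generic in $Z_x$ over $M$, and put $B_i=B_{y_i}$. These tori are distinct. If $t$ is generic in $B_i$ over $My_i$, then $p$ is invariant under $s_{tx}$, which means that $q$ is invariant under $w\mapsto tw^{-1}t$. Any $u\in B_i$ can be written as $t(t')^{-1}$ with $t,t'$ two such generic elements. The composite of the two corresponding maps is $w\mapsto uwu$. This proves the claim.

\smallskip
We can now conclude. Consider the subgroup
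$$S=\{(u,v)\in G\times G\mid uqv^{-1}=q\}.$$
It contains $(u,u^{-1})$ for all $u\in B_1\cup B_2$. As $B_1$ and $B_2$ generate $G$, both projections of $S$ are onto. Hence $\{u\mid(u,1)\in S\}$ and $\{v\mid(1,v)\in S\}$ are normal in $G$. They are proper because $q$ is not generic, so they are trivial. Thus $S$ is the graph of an automorphism $\iota$ of $G$. It inverts $B_1$ and $B_2$, so $\iota^2=1$.

Every element $u$ is conjugate to an element of $B_1$, so $\iota(u)$ is conjugate to $u^{-1}$. Hence $\iota$ fixes only $1$. Let $k\in G$, and let $r$ be the square root of $k^{-1}\iota(k)$. Since $\iota$ inverts $k^{-1}\iota(k)$, it inverts $r$. Then $\iota(kr)=kr^2r^{-1}=kr$, so $k=r^{-1}$ and $\iota(k)=k^{-1}$. Thus $\iota$ inverts every element, and $G$ is abelian; a contradiction.
\end{proof}

\begin{prop}\label{sharp}
Let $\Omega\subseteq\partial X$ be the set of fixed points of hyperbolic elements. Then $G$ is sharply $3$-transitive on $\Omega$, and the two-point stabilizers are the tori.
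\end{prop}

\begin{proof}
Let $\xi$ be a common end of distinct tori $B_1,B_2$. Let $P$ be generated by all tori having $\xi$ as an end. By Theorem \ref{BL}(2), $P$ is definable. Its only fixed point is $\xi$, since $B_1$ and $B_2$ have different pairs of ends. So $G_\xi=N_G(P)$ is definable, and $\dim G_\xi\geq\dim B_1B_2=2d$. We identify the orbit $G\xi$ with the definable set $G/G_\xi$, which has dimension at most $d$.

The stabilizer $B$ of two distinct points of $G\xi$ has dimension at least $3d-2d>0$. It is therefore unbounded, contains a hyperbolic element, and is a torus. Since all tori are conjugate, $G\xi=\Omega$.

Let $\zeta$ be a third point of $\Omega$. Its stabilizer in $B$ has no hyperbolic element, so $\dim B\zeta=d$ by \eqref{small}. The preimage of $B\zeta$ in $G$ is thus generic. Two generic definable sets meet, so $B$ is transitive on the complement of its two ends in $\Omega$. As this holds for every pair of points, $G$ is $3$-transitive. The action is faithful because $G$ is simple. Being abelian, $B$ acts regularly on that complement.
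\end{proof}

\section{Proofs of the main results}

We return to ordinary actions, with real distances.

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm-hyp}}]
We proceed in three steps.

\smallskip\noindent
\emph{Step 1. The simple case.} Suppose that $G$ is simple. The conclusion of Proposition \ref{sharp} and the commutativity of tori are first-order in the expanded language of Section 4. So they hold for the original action. By Theorem \ref{tits}, we may identify $G$ with $\PGL_2(K)$ and $\Omega$ with $K\cup\{\infty\}$, for an infinite field $K$. Write
$$h_t:x\mapsto tx\quad(t\in K^*),\qquad u_t:x\mapsto x+t\quad(t\in K).$$
The subgroups $\{h_t\}$ and $\{u_t\}$ are centralizers, so they are definable. The action of the first on the second interprets $K$. By Theorem \ref{fields}, $K$ is algebraically closed.

\smallskip\noindent
\emph{Step 2. Reduction to the simple case.} Take the series of Theorem \ref{baudisch}, and let $i$ be least such that $H_i$ is of general type. We show by induction on $j\geq i$ that $H_j$ has a bounded definable normal subgroup $N_j$ with $H_j/N_j$ simple.

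By Theorem \ref{geom}(4), $H_{i-1}$ is bounded. By Lemma \ref{quotient}, $H_i/H_{i-1}$ has an action of general type, so it is neither finite nor abelian. We take $N_i=H_{i-1}$.

Suppose that $N_j$ is given. The product of two bounded normal subgroups is bounded, so $N_j$ is the largest bounded normal subgroup of $H_j$. It is therefore normal in $H_{j+1}$. Put $L=H_{j+1}/N_j$ and $H=H_j/N_j$, and let $L$ act as in Lemma \ref{quotient}. Step 1 applies to $H$. Let $\Omega=K\cup\{\infty\}$ be the set of fixed points of the hyperbolic elements of $H$. The definable normal subgroup $C=C_L(H)$ fixes $\Omega$ pointwise, so it is bounded by Theorem \ref{geom}(1) and (3).

We claim that $L=HC$. Any $g\in L$ preserves $\Omega$. After multiplying it by an element of $H$, we may assume that it fixes $0$, $1$ and $\infty$. Let $B=\{h_t\}\leq H$. By Theorem \ref{geom}(5), the definable set $\{[g,b]\mid b\in B\}\subseteq H$ is bounded. Proposition \ref{bounded}, applied to $H$ in the given ambient structure, shows that it has dimension $0$. So $\dim C_B(g)=\dim B$, and $g$ centralizes $B$ by Proposition \ref{tori}(1). Hence $g$ fixes each point $h_t(1)=t$ of $\Omega$. As $H$ is faithful on $\Omega$, we get $g\in C$, as claimed.

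Thus $L/C\cong H$, and we take for $N_{j+1}$ the preimage of $C$. At the end of the series we obtain a bounded definable normal subgroup $N$ of $G$ with $G/N$ simple. By Lemma \ref{quotient}, which preserves $\ell$ and bounded sets, we may now replace $G$ by $G/N=\PGL_2(K)$.

\smallskip\noindent
\emph{Step 3. The absolute value.} Take $\gamma$ and $\rho$ from Theorem \ref{geom}(5), with $\xi=\infty$ and $\eta=0$, and write $\rho(t)$ for $\rho(h_t)$. A homogeneous quasimorphism of an abelian group is a homomorphism. So $\rho:K^*\to\mathbb R$ is a homomorphism, and it is nonzero because a torus contains a hyperbolic element.

Put $f(s)=d(\gamma(s),u_1\gamma(s))$. Since $u_1$ fixes $\infty$, the function $f$ is bounded on every half-line $[s_0,+\infty)$. Since $u_1$ moves $0$, we have $f(s)\to\infty$ as $s\to-\infty$. As $u_t=h_tu_1h_t^{-1}$, the number $|u_t|=d(h_t^{-1}o,u_1h_t^{-1}o)$ differs from $f(-\rho(t))$ by a bounded amount. Set $\phi(t)=e^{\rho(t)}$ and $\phi(0)=0$. We have shown that, for every $R\subseteq K$,
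\begin{equation}\label{abs}
\{u_t\mid t\in R\}\text{ is bounded}\iff\phi\text{ is bounded on }R.
\end{equation}
Since $u_{1+t}=u_1u_t$, it follows that $\phi(1+t)$ is bounded for $\phi(t)\leq1$. By Artin's lemma \cite[Chapter 2]{Cas}, a multiplicative function with this property has a positive power which satisfies the triangle inequality. So $\phi=\|\cdot\|^c$ for a nontrivial absolute value and some $c>0$.

The required formula for $\ell$ holds for each $h_t$, since $\ell(h_t)=|\rho(t)|$. It holds for $u_1$, which fixes only one point of $\Omega$ and so is not hyperbolic. Every element of $\PGL_2(K)$ is conjugate to one of these.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm-real}}]
Apply Theorem \ref{thm-hyp}. A preimage of $u_1$ in $G$ is not hyperbolic, so it fixes a point of $T$. Hence $\{u_m\mid m\in\mathbb Z\}$ is bounded. By \eqref{abs}, the absolute value is bounded on the prime ring, so it is non-archimedean. Thus $v=-c\log\|\cdot\|$ is a nontrivial valuation. The actions of $G$ on $T$ and on the Bruhat--Tits tree of $(K,v)$ have the same length function. So their minimal subtrees are equivariantly isometric.
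\end{proof}

For the second part of Theorem \ref{thm-simplicial} we use power maps, as Poizat did in \cite{Poi83}. Letting the exponent vary removes the need for a bound on the number of roots.

\begin{lem}\label{powers}
Let $G$ be a superstable group and let $g$ be generic over a model $M$. Then $g^p$ is generic over $M$ for all but finitely many primes $p$.
\end{lem}

\begin{proof}
We use induction on $U(G)$, the case of finite $G$ being clear. Write $U(G)=\omega^\alpha n+\beta$ and take $N$ as in Theorem \ref{BL}(1). Replacing $\tp(g/M)$ by a nonforking extension, we may assume that $N$ is defined over $M$.

If $r,s$ are coprime, then $C_G(g^r)\cap C_G(g^s)=C_G(g)$. So if $C_G(g^{p_i})\neq C_G(g)$ for distinct primes $p_1,p_2,\dots$, the groups $C_G(g^{p_1\cdots p_k})$ strictly increase with $k$. Hence $C_G(g^p)=C_G(g)$ for almost all $p$.

Let $A=Z(C_G(g))$ and $A[p]=\{a\in A\mid a^p=1\}$. The sum of the groups $A[p]$ is direct, so $\dim A[p]=0$ for almost all $p$. If $p$ has both properties, then the coset $gA[p]=\{a\in A\mid a^p=g^p\}$ is definable over $M$ and $g^p$, and has dimension $0$. So $\dim(g^p/M)=n$. As $\dim G/N=0$, we get $U(g^p/M,g^pN)\geq\omega^\alpha n$. By induction, $U(g^pN/M)=\beta$ for almost all $p$. Lascar's inequality now gives $U(g^p/M)\geq\omega^\alpha n+\beta$.
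\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm-simplicial}}]
On a simplicial tree, $\ell$ takes integer values. If the action were irreducible, Theorem \ref{thm-real} would make $v(K^*)$ a nonzero subgroup of $\mathbb Z$. This is impossible, since $K^*$ is divisible.

Suppose now that $G$ is connected and acts nontrivially. By the first part, there is an epimorphism $\pi$ from $G$ onto $\mathbb Z$ or $D_\infty$. Let $t$ generate the translation subgroup of the image. By Lemma \ref{powers}, there is an odd prime $p$ such that the definable set of $p$-th powers is generic in $G$. Its complement contains $\pi^{-1}(t\langle t^p\rangle)$, which is a coset of a subgroup of finite index. So the complement is generic too, and this contradicts connectedness.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Corollaries \ref{cor-split} and \ref{cor-minimal}}]
The action of a nontrivial amalgam on its Bass--Serre tree is irreducible unless both indices are $2$. That of an HNN-extension is irreducible unless the extension is ascending. So Corollary \ref{cor-split} follows from Theorem \ref{thm-simplicial}.

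For Corollary \ref{cor-minimal}, suppose that a simple definable section acts nontrivially on a real tree. The action is irreducible, since $\mathrm{Isom}(\mathbb R)$ is soluble. By Theorem \ref{thm-real}, the section is $\PGL_2(K)$. Its subgroup $\{u_sh_t\mid s\in K,\ t\in K^*\}$ is definable, has infinite index, contains a hyperbolic element, and is not nilpotent-by-finite. The preimage of this subgroup contradicts the hypothesis.
\end{proof}

\section{Remarks}

\textbf{(1)} Theorem \ref{thm-hyp} has a converse. A field which is not algebraic over a finite field carries a nontrivial real valuation, and a field which is algebraic over a finite field has no nontrivial absolute value. So, for a superstable group $G$, the following are equivalent:
\begin{itemize}
\item $G$ has an action of general type on a hyperbolic space;
\item $G$ has an irreducible action on a real tree;
\item $G$ has a definable quotient $\PGL_2(K)$, where $K$ is algebraically closed and not algebraic over a finite field.
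\end{itemize}
Archimedean absolute values do occur in Theorem \ref{thm-hyp}, as the action of $\PGL_2(\mathbb C)$ on real hyperbolic $3$-space shows.

\smallskip
\textbf{(2)} The splittings allowed by Corollary \ref{cor-split} all occur. The groups $\mathbb Z$ and $D_\infty$ are superstable. For a strictly ascending example, recall that the field $\mathbb C$ with a predicate for $2^{\mathbb Z}$ is superstable \cite{DG}, so $\mathbb C\rtimes2^{\mathbb Z}$ is superstable. Let $A$ be the $\mathbb Z_{(2)}$-span of a $\mathbb Q$-basis of $\mathbb C$. Then $2A\subsetneq A$ and $\bigcup_k2^{-k}A=\mathbb C$. Hence $\mathbb C\rtimes2^{\mathbb Z}$ is a strictly ascending HNN-extension of $A$.

\smallskip
\textbf{(3)} Let $\Lambda$ be a subgroup of $\mathbb R$. A $\Lambda$-tree embeds equivariantly in a real tree with the same translation lengths. So, by Theorem \ref{thm-real}, if a superstable group acts irreducibly on a $\Lambda$-tree, then $\Lambda$ contains a copy of $\mathbb Q$. This condition is also sufficient: take $\PGL_2(\overline{\mathbb Q})$ with a suitably rescaled $p$-adic valuation.

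\end{document}
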